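\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\p}{\partial}
\newcommand{\bu}{\bar{u}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{A Short Proof of the Euler Limit for 2D Second-Grade Fluids with Dirichlet Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a second-grade fluid with elastic length $\alpha$ and viscosity $\nu$ in a smooth, bounded, simply connected planar domain with no-slip boundary conditions. Lopes Filho, Nussenzveig Lopes, Titi and Zang proved that its velocity converges to the Euler velocity when $\alpha\to0$ and $\nu=\calO(\alpha^2)$. We give a short proof of this theorem, under the same hypotheses on the data. One elementary inequality, which pairs the potential vorticity with a stream function, replaces the Stokes regularity estimate, the interpolation step and the time-dependent boundary corrector of the earlier proofs. The argument gives convergence in the larger range $\nu=o(\alpha)$ at no extra cost. We then show that Kato's criterion characterizes convergence however $\alpha$ and $\nu$ tend to zero. These two statements contain all three results of the authors above.
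\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a smooth, bounded, simply connected domain. The velocity $u$ of a second-grade fluid in $\Omega$ satisfies
\begin{equation}\label{sg}
\left\{
\begin{array}{ll}
\p_t v-\nu\Delta u+u\cdot\nabla v+\sum_{j=1}^2v_j\nabla u_j+\nabla p=0 &\mbox{in }\Omega\times(0,T),\\[2mm]
v=u-\alpha^2\Delta u,\qquad \di u=0 &\mbox{in }\Omega\times(0,T),\\[2mm]
u=0 &\mbox{on }\p\Omega\times(0,T).
\end{array}\right.
\end{equation}
This is the Euler-$\alpha$ system when $\nu=0$ and the Navier--Stokes system when $\alpha=0$. When both parameters are small, one expects $u$ to be close to the solution $\bu$ of the Euler equations
\begin{equation}\label{eu}
\left\{
\begin{array}{ll}
\p_t\bu+\bu\cdot\nabla\bu+\nabla\bar p=0,\qquad \di\bu=0 &\mbox{in }\Omega\times(0,T),\\[2mm]
\bu\cdot\hat n=0 &\mbox{on }\p\Omega\times(0,T),
\end{array}\right.
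\end{equation}
where $\hat n$ is the outer unit normal. The difficulty is that $\bu$ slips along the boundary and $u$ does not.

Lopes Filho, Nussenzveig Lopes, Titi and Zang proved convergence in $C([0,T];L^2)$ for $\nu=0$ in \cite{lntz1} and for $\nu=\calO(\alpha^2)$ in \cite[Theorem 3]{lntz2}. In two further regimes they showed that convergence is equivalent to the vanishing of the energy dissipation in a thin boundary strip \cite[Theorems 4 and 5]{lntz2}, in the manner of Kato's criterion \cite{kato}. The purpose of this article is to give a simpler proof of the convergence theorem. We also recover the two criteria, and the table compares the conclusions.

\begin{center}
\small
\begin{tabular}{lll}
\hline
Regime & Result in \cite{lntz2} & Theorems \ref{main} and \ref{katothm} below\\
\hline
$\nu=\calO(\alpha^2)$ & convergence & convergence\\
$\alpha^2\ll\nu=\calO(\alpha^{6/5})$ & criterion, width $\alpha^3\nu^{-3/2}$ & convergence\\
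$\alpha^{6/5}\ll\nu\ll\alpha$ & none & convergence\\
$\alpha\lesssim\nu\ll\alpha^{2/3}$ & none & criterion, width $\nu$\\
$\alpha=\calO(\nu^{3/2})$ & criterion, width $\nu$ & criterion, width $\nu$\\
\hline
\end{tabular}
\end{center}

The simplification comes from the following observation. When \eqref{sg} is tested against $\bu$, the terms that do not fit into Gronwall's lemma all have the form $\int\Delta u\cdot f$, with $f=\bu$ or $f=\p_t\bu$. In \cite{lntz1,lntz2} a time-dependent corrector is inserted into each of them. This calls for a bound on $\Delta u$, which the equations do not supply directly, so one first bounds $u$ in $H^3$ by elliptic regularity and then interpolates. We write $f=\nabla^\perp\psi$ instead and integrate by parts once. This produces $\Delta\omega$, where $\omega=\curl u$, and $\alpha^2\Delta\omega$ is just the difference between $\omega$ and the potential vorticity $q=\curl v$. Both have $L^2$ estimates. A single inequality at fixed time (Lemma \ref{linear}) then disposes of all these terms. The larger range of $\nu$ comes from retaining the damping term in the estimate for $q$.

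Several ingredients are not ours. The relative energy method and the cut-off of a stream function are Kato's \cite{kato}, and the proof of Theorem \ref{katothm} follows his scheme, as does that of \cite[Theorem 5]{lntz2}. The equation for $q$ and the resulting bound $\|q\|_{L^2}=\calO(\alpha^{-1})$ are used in \cite{lntz2}. Lemma \ref{quadratic} is a compact form of the estimate for the nonlinear terms in \cite{lntz1}. For Navier--Stokes flow, the reduction of the inviscid limit to one boundary term, linear in the solution, is well known; see \cite{bt,kelliher}. We prove all the estimates that we use.

The closest later work is that of You and Zang \cite{yz}. Refining the corrector argument, they obtain convergence for $\nu=o(\alpha^{4/3})$ in an exterior domain, with third derivatives of the data of size $o(\alpha^{-3})$, and they remark that their method applies to bounded domains. Luongo \cite{luongo} uses the corrector argument for a stochastic version of the problem. Busuioc and Iftimie \cite{bi} obtain weak Euler solutions by compactness when the initial potential vorticity is bounded in $L^p$ and, in our normalization, $\nu\le\alpha^{2+\varepsilon}$. Su and Zang \cite{sz} treat radial flows, and Tahraoui \cite{tahraoui} proves convergence to measure-valued Euler solutions. To our knowledge, neither the range $\nu=o(\alpha)$ nor the unrestricted criterion has appeared before.

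Section 2 contains the notation, the basic identities and two lemmas. Section 3 contains the two theorems, their proofs and some final comments.

\section{Notations and preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_m$ for the norm of $H^m(\Omega)$ or of $\bH^m=(H^m(\Omega))^2$. Set
\[
H=\{f\in \bH^0:\ \di f=0,\ f\cdot\hat n|_{\p\Omega}=0\},\qquad
V=\{f\in\bH^1:\ \di f=0,\ f|_{\p\Omega}=0\}.
\]
Let $\nabla^\perp=(-\p_2,\p_1)$, $\curl=\nabla^\perp\cdot{}$ and $[u,\varphi]=u\cdot\nabla\varphi-\varphi\cdot\nabla u$. To $u\in\bH^3\cap V$ we associate
\[
\omega=\curl u,\qquad q=\omega-\alpha^2\Delta\omega .
\]
Recall that $\|\omega\|=\|\nabla u\|$, and that
\begin{equation}\label{zero}
(f\cdot\nabla g,g)=0\qquad\mbox{for }f\in\bH^1\cap H,\ g\in\bH^1 .
\end{equation}
The letter $K$ denotes constants independent of $\alpha$, $\nu$, $t$ and the width $\delta$ introduced next.

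Let $\rho$ be the distance to $\p\Omega$ and $\Omega_\delta=\{x\in\Omega:\rho(x)<\delta\}$. We always take $\alpha,\delta\le\delta_0$, where $\delta_0\le1$ is so small that normal coordinates are smooth on $\overline{\Omega_{\delta_0}}$. Fix a smooth function $\xi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $z_\delta=\xi(\rho/\delta)$. Then $|\Omega_\delta|\le K\delta$ and $|\nabla^kz_\delta|\le K\delta^{-k}$ for $0\le k\le3$.

Since $\Omega$ is simply connected, each $f\in\bH^2\cap H$ equals $\nabla^\perp\psi$ for a unique stream function $\psi$ vanishing on $\p\Omega$, and $\|\psi\|_3\le K\|f\|_2$. Sobolev's embedding gives $|\nabla\psi|\le K\|f\|_2$, hence $|\psi|\le K\delta\|f\|_2$ on $\Omega_\delta$. By Leibniz' rule,
\begin{equation}\label{cut}
\|\nabla^k(z_\delta\psi)\|\le K\delta^{\frac32-k}\|f\|_2,\qquad k=0,1,2.
\end{equation}

\begin{Theorem}\label{basic}
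Let $T>0$, $\alpha>0$, $\nu\ge0$ and $u_0^\alpha\in\bH^3\cap V$. Then \eqref{sg} has a unique solution $u\in C([0,T];\bH^3\cap V)$ with $u(0)=u_0^\alpha$. For every $\varphi\in C^1([0,T];H)\cap C([0,T];\bH^1)$,
\begin{equation}\label{test}
\ddt\big(u-\alpha^2\Delta u,\varphi\big)
=(u,\p_t\varphi+u\cdot\nabla\varphi)+\big(\Delta u,\ \nu\varphi-\alpha^2\p_t\varphi-\alpha^2[u,\varphi]\big).
\end{equation}
Moreover, for $0\le t\le T$,
\begin{align}
\|u(t)\|^2+\alpha^2\|\nabla u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\dif s&=\|u_0^\alpha\|^2+\alpha^2\|\nabla u_0^\alpha\|^2,\label{energy}\\
\alpha^2\|q(t)\|^2+\nu\int_0^t\|q\|^2\dif s&\le\alpha^2\|q(0)\|^2+\nu\int_0^t\|\nabla u\|^2\dif s.\label{enstrophy}
\end{align}
\end{Theorem}

\begin{proof}
Existence and uniqueness are classical; see \cite{co,gs}, and \cite{lntz1} for $\nu=0$. (The solution space is often written $\{u\in V:q\in L^2\}$. For fixed $\alpha$ it coincides with $\bH^3\cap V$, with an equivalent norm \cite{co}.) We prove the remaining assertions.

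Let $P$ be the orthogonal projection of $\bH^0$ onto $H$. Apart from $\p_tv$ and $\nabla p$, every term in the first equation of \eqref{sg} lies in $C([0,T];\bH^0)$. Thus $Pv\in C^1([0,T];H)$, and $u\in C^1([0,T];V)$ by the Lax--Milgram lemma. We may therefore test with $\varphi$. Integrating $u\cdot\nabla v$ by parts, we find
\[
\ddt(v,\varphi)=(v,\p_t\varphi+[u,\varphi])+\nu(\Delta u,\varphi).
\]
This is \eqref{test}, because $(u,\varphi\cdot\nabla u)=0$. The choice $\varphi=u$ gives \eqref{energy}.

The curl of \eqref{sg} is $\p_tq+u\cdot\nabla q=\nu\alpha^{-2}(\omega-q)$. Since $u$ is Lipschitz in $x$, Friedrichs' commutator lemma \cite[Lemma II.1]{dl} permits multiplication by $2q$:
\[
\p_t(q^2)+\di(uq^2)=2\nu\alpha^{-2}(\omega-q)q .
\]
Test with $1-z_\delta$ and let $\delta\to0$. The flux term disappears, since $u\cdot\nabla z_\delta$ is supported in $\Omega_\delta$ and bounded uniformly in $\delta$. Hence
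\[
\alpha^2\ddt\|q\|^2=2\nu(\omega-q,q)\le\nu\|\omega\|^2-\nu\|q\|^2,
\]
which gives \eqref{enstrophy}.
\end{proof}

For the limit problem we quote the following result; see \cite{katolai,temam}.

\begin{Theorem}\label{euler}
For $T>0$ and $u_0\in\bH^3\cap H$, problem \eqref{eu} has a unique solution $\bu\in C([0,T];\bH^3\cap H)\cap C^1([0,T];\bH^2)$ with $\bu(0)=u_0$, and $\|\bu(t)\|=\|u_0\|$ for all $t$.
\end{Theorem}

The two lemmas below estimate the last inner product in \eqref{test}. Neither involves time, and in neither is the test field required to vanish on the boundary.

\begin{Lemma}\label{linear}
For $u\in\bH^3\cap V$ and $f\in\bH^2\cap H$,
\[
|(\Delta u,f)|\le K\alpha^{-\frac12}\,\|f\|_2\,\big(\|\omega\|+\|q\|\big).
\]
\end{Lemma}

\begin{proof}
Let $\psi$ be the stream function of $f$. Since $\psi$ vanishes on $\p\Omega$ and $\psi-z_\alpha\psi$ has compact support,
\[
-(\Delta u,f)=(\Delta\omega,\psi)=(\Delta\omega,z_\alpha\psi)+\big(\omega,\Delta(\psi-z_\alpha\psi)\big).
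\]
By \eqref{cut}, the absolute value is at most $K\big(\alpha^{\frac32}\|\Delta\omega\|+\alpha^{-\frac12}\|\omega\|\big)\|f\|_2$. Finally, $\alpha^2\Delta\omega=\omega-q$.
\end{proof}

\begin{Lemma}\label{quadratic}
For $u\in\bH^3\cap V$ and $\varphi\in\bH^3\cap H$,
\[
|(\Delta u,[u,\varphi])|\le K\int_\Omega\big(|\nabla\varphi||\nabla u|^2+|\nabla^2\varphi||u||\nabla u|\big)\dif x\le K\|\varphi\|_3\|\nabla u\|^2 .
\]
\end{Lemma}

\begin{proof}
On $\p\Omega$ we have $u=0$, and $\varphi\cdot\nabla$ is a tangential derivative, so $[u,\varphi]=0$ there. Consequently
\[
-(\Delta u,[u,\varphi])=\sum_{k=1}^2\big(\p_ku,\ \p_ku\cdot\nabla\varphi+u\cdot\nabla\p_k\varphi-\p_k\varphi\cdot\nabla u-\varphi\cdot\nabla\p_ku\big).
\]
The last term contributes nothing, by \eqref{zero}, and the first inequality follows. For the second, use $\|\nabla\varphi\|_{L^\infty}+\|\nabla^2\varphi\|_{L^4}\le K\|\varphi\|_3$ and $\|u\|_{L^4}\le K\|\nabla u\|$.
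\end{proof}

\section{Main results}

We begin with the convergence theorem. Its hypotheses on the data are exactly those of \cite{lntz2}.

\begin{Theorem}\label{main}
Let $T>0$ and $u_0\in\bH^3\cap H$. Suppose that $u_0^\alpha\in\bH^3\cap V$ satisfy, as $\alpha\to0$,
\begin{equation}\label{data}
\|u_0^\alpha-u_0\|\to0,\qquad \alpha\|\nabla u_0^\alpha\|\to0,\qquad \|u_0^\alpha\|_3=\calO(\alpha^{-3}).
\end{equation}
Let $u=u^{\alpha,\nu}$ and $\bu$ solve \eqref{sg} and \eqref{eu} with initial velocities $u_0^\alpha$ and $u_0$, and define
\[
E(t)=\frac12\|u(t)-\bu(t)\|^2+\frac{\alpha^2}2\|\nabla u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\dif s .
\]
Then, for all small $\alpha>0$ and all $\nu\ge0$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}E(t)\le K\Big(E(0)+\sqrt\alpha+\sqrt{\nu/\alpha}\Big).
\end{equation}
In particular, if $\alpha\to0$ and $\nu=o(\alpha)$, then $u^{\alpha,\nu}\to\bu$ in $C([0,T];\bH^0)$ and $\nu\int_0^T\|\nabla u^{\alpha,\nu}\|^2\dif t\to0$.
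\end{Theorem}

\begin{Remark}
The case $\nu=\calO(\alpha^2)$ is Theorem 3 of \cite{lntz2}. Theorem 4 of \cite{lntz2} follows too: it assumes $\nu=\calO(\alpha^{6/5})$, so both of the conditions that it asserts to be equivalent are true.
\end{Remark}

\begin{Remark}
In this section $K$ may depend on $\Omega$, $T$, $\bu$ and the bounds in \eqref{data}.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=\|\omega\|+\|q\|$. By \eqref{data}, $\alpha\|q(0)\|\le K$. Hence \eqref{energy} and \eqref{enstrophy} give
\begin{equation}\label{N}
\alpha\sup_{[0,T]}N\le K,\qquad \nu\int_0^TN^2\dif s\le K .
\end{equation}

Let $w=u-\bu$. By \eqref{energy} and the conservation of $\|\bu\|$, and by \eqref{eu} and \eqref{zero}, respectively,
\begin{equation}\label{two}
E+(u,\bu)\ \mbox{ is constant in time},\qquad
(u,\p_t\bu+u\cdot\nabla\bu)=(w,w\cdot\nabla\bu).
\end{equation}
Thus \eqref{test} with $\varphi=\bu$, integrated in time, reads
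\begin{equation}\label{identity}
\begin{aligned}
E(t)=E(0)&+\int_0^t\Big(\alpha^2(\Delta u,[u,\bu])-(w,w\cdot\nabla\bu)\Big)\dif s\\
&-\alpha^2(\Delta u,\bu)\Big|_0^t+\int_0^t\big(\Delta u,\ \alpha^2\p_s\bu-\nu\bu\big)\dif s .
\end{aligned}
\end{equation}
By Lemma \ref{quadratic} and the boundedness of $\nabla\bu$, the integrand on the first line is at most $KE$. By Lemma \ref{linear}, the Cauchy--Schwarz inequality and \eqref{N}, the second line is at most
\[
K\alpha^{-\frac12}\Big(\alpha^2\sup_{[0,T]}N+\nu\int_0^TN\dif s\Big)\le K\alpha^{-\frac12}\big(\alpha+\sqrt\nu\big).
\]
Gronwall's lemma gives \eqref{rate}, and $E(0)\to0$ by \eqref{data}.
\end{proof}

We turn to the remaining values of the parameters. The next result is Theorem 5 of \cite{lntz2} without the assumption $\alpha=\calO(\nu^{3/2})$.

\begin{Theorem}\label{katothm}
In the setting of Theorem \ref{main}, fix $c>0$ and let the positive parameters $\alpha$ and $\nu$ tend to zero in any manner. Then $u^{\alpha,\nu}\to\bu$ in $C([0,T];\bH^0)$ if and only if
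\begin{equation}\label{D}
D:=\nu\int_0^T\!\!\int_{\Omega_{c\nu}}|\nabla u^{\alpha,\nu}|^2\dif x\dif t\longrightarrow0 .
\end{equation}
\end{Theorem}

\begin{proof}
If $u\to\bu$, then \eqref{energy} and \eqref{data} give
\[
2D\le\|u_0^\alpha\|^2+\alpha^2\|\nabla u_0^\alpha\|^2-\|u(T)\|^2\longrightarrow\|u_0\|^2-\|\bu(T)\|^2=0 .
\]

Conversely, assume \eqref{D}. Every sequence of parameters has a subsequence along which either $\nu/\alpha\to0$ or $\alpha/\nu$ is bounded. Theorem \ref{main} covers the first case, so we may suppose that $\alpha\le M\nu$. From now on $K$ may also depend on $M$ and $c$.

Let $\delta=c\nu$, let $\bar\psi$ be the stream function of $\bu$, and take Kato's corrector $b=\nabla^\perp(z_\delta\bar\psi)$. It is supported in $\overline{\Omega_\delta}$, and $\varphi=\bu-b$ vanishes near $\p\Omega$. Applying \eqref{cut} to $\bar\psi$ and $\p_t\bar\psi$, we get
\begin{equation}\label{bL2}
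\|b\|+\|\p_tb\|\le K\delta^{\frac12},\qquad \|\nabla b\|+\|\nabla\p_tb\|\le K\delta^{-\frac12}.
\end{equation}
Since $\bar\psi$ is bounded in $H^4\subset C^2(\overline\Omega)$ and $|\bar\psi|\le K\delta$ on $\Omega_\delta$, Leibniz' rule also gives
\begin{equation}\label{bpt}
|\nabla b|\le K\delta^{-1},\qquad |\nabla^2b|\le K\big(\delta^{-2}+|\nabla^2\bu|\big).
\end{equation}
Using this $\varphi$ in \eqref{test}, together with \eqref{two}, we obtain in place of \eqref{identity}
\begin{equation}\label{identity2}
\begin{aligned}
E(t)=E(0)&+\int_0^t\Big(\alpha^2(\Delta u,[u,\varphi])-(w,w\cdot\nabla\bu)+(u,u\cdot\nabla b)\Big)\dif s\\
&-\alpha^2(\Delta u,\varphi)\Big|_0^t+\int_0^t\big(\Delta u,\ \alpha^2\p_s\varphi-\nu\varphi\big)\dif s\\
&-(u,b)\Big|_0^t+\int_0^t(u,\p_sb)\dif s .
\end{aligned}
\end{equation}

Integration along normals gives $\|u\|_{L^2(\Omega_\delta)}\le K\delta\|\nabla u\|_{L^2(\Omega_\delta)}$. With Lemma \ref{quadratic} and \eqref{bpt}, this bounds the integrand on the first line of \eqref{identity2} by
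\[
KE+K\Big(\frac{\alpha^2}{\delta}+\delta\Big)\|\nabla u\|^2_{L^2(\Omega_\delta)}\le KE+K\nu\|\nabla u\|^2_{L^2(\Omega_\delta)} .
\]
On the second line we integrate by parts, since $\varphi$ and $\p_s\varphi$ vanish on $\p\Omega$. By \eqref{energy} and \eqref{bL2}, that line is at most
\[
K\alpha\delta^{-\frac12}+K\nu\int_0^T\Big(\|\nabla u\|+\delta^{-\frac12}\|\nabla u\|_{L^2(\Omega_\delta)}\Big)\dif s\le K\big(\sqrt\nu+\sqrt D\big).
\]
The third line is at most $K\sqrt\nu$, again by \eqref{energy} and \eqref{bL2}. Gronwall's lemma now yields
\[
\sup_{0\le t\le T}E(t)\le K\big(E(0)+\sqrt\nu+\sqrt D+D\big)\longrightarrow0 .\qedhere
\]
\end{proof}

We close with two comments. First, the theorems meet where the width $\nu$ of Kato's strip is comparable to $\alpha$. Lemma \ref{linear} bounds the boundary terms at the scale $\alpha$, and this is enough whenever Kato's strip is much thinner than that. For $\nu\gtrsim\alpha$ we obtain only the criterion, and we do not know whether \eqref{D} holds in general.

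Second, we chose the width $\alpha$ in Lemma \ref{linear} to keep the proof short, and we do not claim that the exponents in \eqref{rate} are optimal. For $\nu=0$, for example, \eqref{rate} contributes $\alpha^{1/4}$ to the $L^2$ error, whereas \cite{yz} obtains $\alpha^{1/3}$ in the exterior problem.

\end{document}
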